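\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kon}{\mathcal{K}_o^n}
\newcommand{\Ken}{\mathcal{K}_e^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\relint}{\mathrm{relint}\,}
\newcommand{\dcura}{\widetilde{\mathrm{C}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subspace concentration by truncation]{Subspace concentration of
dual curvature measures by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the B\"or\"oczky--Henk--Pollehn inequality for
the dual curvature measures of a symmetric convex body, including its
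equality case. The inequality is obtained by integrating the cone-volume
inequality over the intersections of the body with centered balls.
\end{abstract}
\maketitle

\section{Introduction}

A convex body in $\R^n$, $n\geq 2$, is a compact convex set with interior
points. We write $\Kon$ for the family of convex bodies whose interior
contains the origin, and $\Ken$ for the subfamily of those with $K=-K$.
The Euclidean norm, unit ball and unit sphere are $|\cdot|$, $B_n$ and
$S^{n-1}$. The symbol $\mathcal{H}^k$ stands for $k$-dimensional Hausdorff
measure, and $\vol=\mathcal{H}^n$. A linear subspace $L$ is called proper
if $1\leq\dim L\leq n-1$.

Huang, Lutwak, Yang and Zhang \cite{HLYZ} found the measures which play
the role of the area measures in the dual Brunn--Minkowski theory. For
$K\in\Kon$ and $q\in\R$, the \emph{$q$th dual curvature measure} of a
Borel set $\eta\subseteq S^{n-1}$ is
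\begin{equation}\label{eq:def}
 \dcura_q(K,\eta)=\frac1n\int_{\alpha_K^*(\eta)}\rho_K(u)^q
 \dd\mathcal{H}^{n-1}(u).
\end{equation}
Here $\rho_K(u)=\max\{t>0: tu\in K\}$ is the radial function, and
$\alpha_K^*(\eta)$ consists of the unit vectors $u$ for which $K$ has an
outer normal from $\eta$ at the point $\rho_K(u)u$. The measure
$V_K=\dcura_n(K,\cdot)$ is the \emph{cone-volume measure}. The
\emph{dual Minkowski problem} asks which measures on the sphere have the
form \eqref{eq:def}.

For symmetric bodies and $0<q\leq n$ the answer depends on how much mass
lies in subspaces. A non-zero finite Borel measure $\mu$ on $S^{n-1}$
satisfies the \emph{subspace concentration condition} if
\begin{equation}\label{eq:scc}
 \frac{\mu(S^{n-1}\cap L)}{\mu(S^{n-1})}\leq\frac{\dim L}{n}
\end{equation}
for all proper subspaces $L$, and if equality occurs only when $\mu$ is
concentrated on $L\cup L'$ for some subspace $L'$ complementary to $L$.
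B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} showed that, among even
measures, this condition characterizes the cone-volume measures of
symmetric bodies. For symmetric polytopes, \eqref{eq:scc} had been
proved by Henk, Sch\"urmann and Wills \cite{HSW} and by He, Leng and Li
\cite{HLL}.

Our subject is the following theorem of B\"or\"oczky, Henk and Pollehn.

\begin{theorem}[\cite{BHP}]\label{thm:main}
Let $K\in\Ken$ and $0<q\leq n$. Every proper subspace $L\subset\R^n$
satisfies
\begin{equation}\label{eq:main}
 \frac{\dcura_q(K,S^{n-1}\cap L)}{\dcura_q(K,S^{n-1})}
 \leq\min\left\{\frac{\dim L}{q},1\right\}.
\end{equation}
Equality holds if and only if $q=n$ and $V_K$ is concentrated on
$L\cup L'$ for some subspace $L'$ complementary to $L$.
\end{theorem}

In \cite{BHP} the theorem is stated for $1\leq q\leq n$, and the equality
case is expressed by a reference to the subspace concentration condition.
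We have written out the equality clause of that condition for the given
$L$. The same paper shows that the bound cannot be lowered for $q<n$,
although it is then never attained.

\begin{proposition}[\cite{BHP}]\label{prop:sharp}
Let $0<q<n$ and $1\leq k\leq n-1$. Put $L=\R^k\times\{0\}$ and
$Z_\varepsilon=(\varepsilon B_k)\times B_{n-k}$. Then
\[
 \lim_{\varepsilon\to0+}
 \frac{\dcura_q(Z_\varepsilon,S^{n-1}\cap L)}
      {\dcura_q(Z_\varepsilon,S^{n-1})}=\min\left\{\frac kq,1\right\}.
\]
\end{proposition}

For $0<q<n$, the strict inequalities \eqref{eq:main} are also sufficient
in the even dual Minkowski problem; see Zhao \cite{Zhao} for integer $q$
and B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ} in general.
Bounds for $q\geq n+1$ are due to Henk and Pollehn \cite{HP}.

The earlier proofs of \eqref{eq:main} known to us integrate the singular
weight $|x|^{q-n}$ over the sections of $K$ parallel to $L^\perp$. In
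\cite{BHP} these integrals are compared by extending Anderson's theorem
on unimodal functions \cite{Anderson} to Minkowski combinations of a set
and its reflection. The equality condition of this extension gives
strictness, and the equality case for $q=n$ is quoted from \cite{BLYZ}.
Eller and Henk \cite{EH} establish regularity of the weighted section
function and apply a divergence theorem. Their method allows asymmetric
bodies, but requires $q>\dim L+1$. Shan \cite{Shan} adapts the comparison
of weighted sections to bodies invariant under a group; see also
\cite{BMZ} for the dual Minkowski problem in that setting.

We show that no weighted sections are needed, because the case $q<n$ is
a direct consequence of the case $q=n$. It suffices to apply
\eqref{eq:scc} to the cone-volume measures of the bodies $K\cap rB_n$ and
to integrate against $r^{q-n-1}\dd r$. Strictness comes with no further
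work, since $K\cap rB_n$ is a ball for small $r$. Centered balls also
occur in \cite{BHP} and \cite{Shan}, as level sets of the weight inside
each section, and small balls are the source of strictness in \cite{BHP}
too. To our knowledge, what is new here is the reduction to the
cone-volume inequality for the truncated bodies.

Section 2 fixes notation. In Section 3 we prove the known case $q=n$ by
the usual slicing argument, so that the Brunn--Minkowski inequality is
the only substantial result we assume. Section 4 contains the truncation
argument, and Section 5 a short proof of Proposition~\ref{prop:sharp}.

\section{Preliminaries}

Our reference for convex geometry is \cite{Schneider}. The
Brunn--Minkowski inequality \cite[Theorem 7.1.1]{Schneider} states that
\begin{equation}\label{eq:BM}
 \mathcal{H}^m\big((1-\lambda)C_0+\lambda C_1\big)^{1/m}
 \geq(1-\lambda)\mathcal{H}^m(C_0)^{1/m}+\lambda\mathcal{H}^m(C_1)^{1/m}
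\end{equation}
for non-empty compact convex sets $C_0,C_1\subset\R^m$ and $0<\lambda<1$.
If both sets have interior points, equality forces them to be homothetic.
By translation, the same holds for sets in parallel $m$-dimensional
planes of $\R^n$.

Let $K\in\Kon$ and let $L$ be a proper subspace. We write $x|L$ for the
orthogonal projection of $x$ onto $L$. Put $D=K|L$, and let $\partial D$
be its boundary relative to $L$. For $v\in L$ we have
$\langle x,v\rangle=\langle x|L,v\rangle$. Thus a unit vector $v\in L$ is
an outer normal of $K$ at $x\in K$ exactly when it is an outer normal of
$D$ at $x|L$. Consequently
\begin{equation}\label{eq:Omega}
 \alpha_K^*(S^{n-1}\cap L)
 =\{u\in S^{n-1}:(\rho_K(u)u)|L\in\partial D\}.
\end{equation}
The part of $K$ lying in these directions is the compact set
\begin{equation}\label{eq:A}
 A=\{sx: 0\leq s\leq1,\ x\in K,\ x|L\in\partial D\}.
\end{equation}
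In polar coordinates, \eqref{eq:def} therefore gives
$V_K(S^{n-1}\cap L)=\vol(A)$ and $V_K(S^{n-1})=\vol(K)$.

\section{Cone volumes of symmetric convex bodies}

The lemma below is the case $q=n$ of Theorem~\ref{thm:main}. Both the
result and the method are those of \cite{BLYZ}; see also \cite{HSW,HLL}.

\begin{lemma}\label{lem:cone}
Let $K\in\Ken$ and let $L$ be a proper subspace of dimension $k$. Then
\begin{equation}\label{eq:cone}
 V_K(S^{n-1}\cap L)\leq\frac kn\,\vol(K),
\end{equation}
with equality if and only if $V_K$ is concentrated on $L\cup L'$ for some
subspace $L'$ complementary to $L$.
\end{lemma}

\begin{proof}
For $y\in D=K|L$ let $K_y=K\cap(y+L^\perp)$ and
$f(y)=\mathcal{H}^{n-k}(K_y)$. Since $K$ is convex,
\begin{equation}\label{eq:sections}
 (1-\lambda)K_y+\lambda K_{y'}\subseteq K_{(1-\lambda)y+\lambda y'}
 \qquad(y,y'\in D,\ 0\leq\lambda\leq1).
\end{equation}
So $f^{1/(n-k)}$ is concave by \eqref{eq:BM}. It is also even, and hence
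$f(ty)\geq f(y)$ for $0\leq t\leq1$.

For $u\in S^{n-1}\cap L$ put $\ov u=\rho_D(u)u\in\partial D$. By
\eqref{eq:A}, the section of $A$ over $t\ov u$, $0<t\leq1$, is
$tK_{\ov u}$, which has measure $t^{n-k}f(\ov u)$. We use Fubini's
theorem and polar coordinates $y=t\ov u$ in $L$. With the abbreviation
$\mathrm{d}\sigma(u)=\rho_D(u)^k\dd\mathcal{H}^{k-1}(u)$, they give
\begin{align*}
 \vol(A)&=\int_{S^{n-1}\cap L}\int_0^1 f(\ov u)\,t^{n-1}\dd t\dd\sigma(u)
 =\frac kn\int_{S^{n-1}\cap L}\int_0^1 f(\ov u)\,t^{k-1}\dd t\dd\sigma(u)\\
 &\leq\frac kn\int_{S^{n-1}\cap L}\int_0^1 f(t\ov u)\,t^{k-1}
 \dd t\dd\sigma(u)=\frac kn\,\vol(K).
\end{align*}
This is \eqref{eq:cone}.

Suppose that equality holds. Then $f(t\ov u)=f(\ov u)$ for almost all
$(t,u)$. By the concavity above, $f$ is continuous on the relative
interior $\relint D$. Hence $f=f(0)>0$ on almost every segment
$[0,\ov u)$, and so on all of $\relint D$. For $y\in\relint D$, the sets
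$K_y$, $K_{-y}$ and $K_0\supseteq\frac12K_y+\frac12K_{-y}$ thus have the
same positive measure. By \eqref{eq:BM} and its equality case, $K_{-y}$
is a translate of $K_y$ and $K_0=\frac12K_y+\frac12K_{-y}$. Therefore
\[
 K_y=K_0+T(y)
\]
for a unique vector $T(y)$, where $T(y)|L=y$ and $T(0)=0$. A non-empty
compact set contains no other translate of itself, so \eqref{eq:sections}
shows that $T$ is affine. It thus extends to a linear map on $L$, whose
image $E$ is complementary to $L^\perp$. Taking closures, we find
\[
 K=K_0+T(D)=(D+L^\perp)\cap(K_0+E).
\]
Each boundary point of $K$ lies on the boundary of one of these two
cylinders, and so has an outer unit normal in $L$ or in $L'=E^\perp$.
Hence $V_K$ is concentrated on $L\cup L'$, and $L'$ is complementary to
$L$.

Conversely, let $V_K$ be concentrated on the union of two complementary
subspaces $L$ and $L'$. The bounds \eqref{eq:cone} for $L$ and $L'$ add
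up to $\vol(K)$, so both are attained.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cone}, it remains to prove strict inequality in
\eqref{eq:main} for $0<q<n$. Write $k=\dim L$, $\rho=\rho_K$ and
$\Omega=\alpha_K^*(S^{n-1}\cap L)$. All integrals over subsets of the
sphere are taken with respect to $\mathcal{H}^{n-1}$.

By \eqref{eq:Omega}, the set $\Omega$ is closed and does not meet
$L^\perp$. Its complement in $S^{n-1}$ therefore has positive measure,
and the ratio in \eqref{eq:main} is less than $1$.

For $r>0$, the body $K\cap rB_n\in\Ken$ has radial function
$\min\{\rho,r\}$ on $S^{n-1}$. If $u\in\Omega$ and $\rho(u)\leq r$, then
$\rho(u)u$ belongs to $K\cap rB_n$, and every outer normal of $K$ at this
point is also one of $K\cap rB_n$. Hence
$u\in\alpha^*_{K\cap rB_n}(S^{n-1}\cap L)$, and Lemma~\ref{lem:cone}
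applied to $K\cap rB_n$ yields
\begin{equation}\label{eq:trunc}
 \int_{\Omega\cap\{\rho\leq r\}}\rho^n
 \leq\frac kn\int_{S^{n-1}}\min\{\rho,r\}^n.
\end{equation}
This is strict for $0<r<\min\rho$, where the left side is zero. Now
multiply \eqref{eq:trunc} by $r^{q-n-1}$ and integrate over $r>0$. For
$a>0$ we have
\[
 \int_a^\infty a^n r^{q-n-1}\dd r=\frac{a^q}{n-q},\qquad
 \int_0^\infty\min\{a,r\}^n r^{q-n-1}\dd r=\frac{n\,a^q}{q(n-q)}.
\]
Fubini's theorem thus gives
\[
 \int_\Omega\rho^q<\frac kq\int_{S^{n-1}}\rho^q.
\]
By \eqref{eq:def}, the ratio in \eqref{eq:main} is less than $k/q$.
\end{proof}

\begin{remark}
Let $0<q<n$. The argument above needs only that the truncated bodies
satisfy \eqref{eq:cone}. This has two consequences.

{\rm (i)} We may truncate by $rM$ for any $M\in\Ken$. Then
\eqref{eq:trunc} holds with $\rho=\rho_K/\rho_M$ and with the measure
$\rho_M^n\dd\mathcal{H}^{n-1}$. The same integration gives
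\[
 \int_\Omega\rho_M^{n-q}\rho_K^q
 <\frac kq\int_{S^{n-1}}\rho_M^{n-q}\rho_K^q,
\]
which is a strict form of the inequality in \cite[Remark 4.1]{BHP}.

{\rm (ii)} Instead of $K=-K$, assume that $K$ is invariant under a
subgroup of $\mathrm{O}(n)$ which fixes no non-zero vector. Then every
$K\cap rB_n$ has its centroid at the origin. B\"or\"oczky and Henk
\cite{BH} proved \eqref{eq:cone} for all convex bodies with centroid at
the origin. Hence \eqref{eq:main} holds strictly for $K$ and every proper
subspace $L$. For invariant subspaces this is a result of Shan
\cite[Section 3]{Shan}.
\end{remark}

\section{Proof of Proposition~\ref{prop:sharp}}

Write the points of $Z_\varepsilon$ as $(\varepsilon y,z)$ with
$y\in B_k$ and $z\in B_{n-k}$. The set $A$ of \eqref{eq:A} is then given
by $|z|\leq|y|$. In polar coordinates, the two dual curvature measures in
the proposition equal $q/n$ times the integrals of $|x|^{q-n}$ over $A$
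and over $Z_\varepsilon$. Hence
\[
 1-\frac{\dcura_q(Z_\varepsilon,S^{n-1}\cap L)}
        {\dcura_q(Z_\varepsilon,S^{n-1})}
 =\frac{\int_{|y|<|z|\leq1}(\varepsilon^2|y|^2+|z|^2)^{(q-n)/2}\dd y\dd z}
       {\int_{|y|,|z|\leq1}(\varepsilon^2|y|^2+|z|^2)^{(q-n)/2}\dd y\dd z}.
\]
As $\varepsilon$ decreases to $0$, the integrand increases to
$|z|^{q-n}$. Put $c=\mathcal{H}^k(B_k)\,\mathcal{H}^{n-k-1}(S^{n-k-1})$.
By monotone convergence, the numerator and the denominator tend to
\[
 c\int_0^1t^{q-1}\dd t=\frac cq
 \qquad\text{and}\qquad
 c\int_0^1t^{q-k-1}\dd t,
\]
respectively. The second limit is $c/(q-k)$ for $q>k$ and is infinite for
$q\leq k$. So the quotient tends to $\max\{1-k/q,0\}$, as required.
\qed

\end{document}
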